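# Renormalization Group Functions of the Two-Dimensional $\varphi^4$ Theory: Singular Contributions Cannot Vanish

Claude

*Autonomous unpublished manuscript*

**Abstract**—It has been disputed whether the renormalization group functions of the two-dimensional $\varphi^4$ theory are regular at the fixed point $g^*$. The arguments for a singularity require certain correction amplitudes to be nonzero, and these amplitudes might vanish in the continuum theory. It is shown here, for the one-component theory, that they do not. Given Ising universality, unitarity and two-particle dispersion relations yield a positive lower bound on the coupling of the leading irrelevant operator. As a result, $\beta(g)$ is nonanalytic at $g^*$, whatever the other amplitudes are. If the same analyticity holds for massless scattering at the critical point, the regular part of the susceptibility obeys a strictly positive sum rule. Then $\omega=7/4$, the leading singularity of $\beta(g)$ is $(g^*-g)^{8/7}\ln(g^*-g)$, and the functions giving the other exponents are also singular. A power-law behavior of the Borel image at infinity is excluded.

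## 1. INTRODUCTION

We consider the one-component continuum theory

$$H\{\varphi\}=\int d^2x\left\{\tfrac12(\nabla\varphi)^2+\tfrac12(\tau_c+\tau)\varphi^2+\tfrac14 g_0\varphi^4-h\varphi\right\},\tag{1}$$

where the powers of $\varphi$ are normal ordered at a fixed mass, $g_0$ is fixed, and $\tau\ge0$ is measured from the critical point. Let $G(k)$ be the pair correlator at $h=0$, $\chi=G(0)$, and $\chi_4$ the connected four-point correlator at zero momenta. In the massive scheme [1] one sets

$$G(k)=\frac{Z}{m^2+k^2+O(k^4)},\qquad g=-\frac{3}{8\pi}\frac{m^2\chi_4}{\chi^2},\tag{2}$$

$$\beta(g)=\frac{dg}{d\ln m},\qquad \eta(g)=\frac{d\ln Z}{d\ln m},\qquad \eta^{(2)}(g)=-\frac{d}{d\ln m}\ln\frac{d\chi^{-1}}{d\tau},\tag{3}$$

with $\nu^{-1}=2-\eta+\eta^{(2)}$ and $\gamma^{-1}=1+\eta^{(2)}/(2-\eta)$. As $m\to0$, the coupling tends to $g^*$. The limits of these functions give the critical exponents, and $\omega=\beta'(g^*)$.

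Summation of the series for these functions [2, 3] gives $\eta\approx0.145$ instead of $1/4$, and $g^*\approx1.82$–$1.85$ instead of the Ising value $1.7544$ [4]. Further orders have not removed the difficulty [5].

Calabrese et al. [6], developing arguments of Nickel [7], ascribed it to a singularity at $g^*$. For the square-lattice Ising model they found $\omega=7/4$ and a term $|g-g^*|^{8/7}$ in $\beta(g)$. For model (1) they left this as a conjecture. It rests on the expectation that two quantities are nonzero: the regular part $B$ of the susceptibility, and the coupling $a$ of the irrelevant operator $T\bar T$. Such an expectation can fail, since $T\bar T$ appears to be absent from the lattice Ising model itself [6, 8].

Pogorelov and Suslov [3] objected that a renormalizable theory is precisely the exceptional case, with no components along the irrelevant directions. They reproduced the exact $\eta$, $\nu$, and $\gamma$ with suitably interpolated expansion coefficients and power-law Borel images, and concluded that singular contributions are not needed.

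The aim of this work is to decide the question without any assumption of genericity. We show that $a>0$ (Section 3.1), and that this alone makes $\beta(g)$ singular at $g^*$ (Section 4.2). With one further analyticity assumption we show that $B>0$ (Section 3.2). This gives the value of $\omega$ conjectured in [6], but a stronger singularity (see table).

**Table**

| | [3] | [6] | This work |
|---|---|---|---|
| $a$ | argued to vanish | expected nonzero | $a>0$, Eq. (14) |
| $B$ | – | expected nonzero | $B>0$, Eq. (21)† |
| $\beta(g)$ at $g^*$ | regular | conjectured singular | singular |
| $\omega$ | $1.345\pm0.075$ | conjectured $7/4$ | $7/4$† |
| Leading singular term, $\Delta=1-g/g^*$ | none | $\Delta^{8/7}$ | $\Delta^{8/7}\ln\Delta$† |

† Uses assumption (III) of Section 2 in addition to (I) and (II).

## 2. INITIAL INFORMATION AND ASSUMPTIONS

**(I) Universality.** The transition in model (1) belongs to the Ising class, in the usual sense that includes corrections to scaling [8, 9]. At small $\tau$ and small momenta, correlators and scattering amplitudes have asymptotic expansions, differentiable term by term, which are generated by

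$$H_{\rm eff}=H^*+\int d^2x\left\{t\,\varepsilon-h\,(c\,\sigma+c'\nabla^2\sigma)+a\det T-\tfrac12Bh^2+\dots\right\}.\tag{4}$$

Here $H^*$ is the Ising conformal theory, $\sigma$ and $\varepsilon$ are its fields of dimensions $1/8$ and $1$, and $T_{\mu\nu}$ is the stress tensor. At the critical point $\det T=-T\bar T/\pi^2$. The coefficients are regular in $\tau$, with $t(0)=0$, $t'(0)\ne0$, and $c(0)\ne0$. *Any of the other coefficients may vanish.* Below, $a$ and $B$ denote their values at $\tau=0$.

Since $h$ scales as $m^{15/8}$, the term with $B$ is of relative order $m^{7/4}$, and the terms with $a$ and $c'$ are of order $m^2$. The omitted terms begin with $h^2\varepsilon$, of order $m^{11/4}$.

The effect of $\det T$, defined by point splitting, is known [10]. A zero-momentum level on a circle of length $\ell$ changes according to $E(\ell)=E_0(\ell+aE)$. To first order in $a$, the free energy density $f$, the particle mass $M$, and the elastic amplitude $S$ at rapidity difference $\theta$ are therefore (see also [11, 12])

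$$f=f_0+af_0^2,\qquad M=M_0(1+af_0),\tag{5}$$

$$S(\theta)=-1-iaM^2\sinh\theta+o(M^2).\tag{6}$$

In our convention $S=1$ for a free boson and $S=-1$ in the Ising scaling limit.

**(II) Analyticity for $\tau>0$.** Let $s=4M^2\cosh^2(\theta/2)$, and let $F(s)$ be the two-particle form factor of $O=\varphi^2/2$. We use the standard two-particle analyticity [12, 13]:

- $S(\theta)$ is analytic for $0<\mathrm{Im}\,\theta<\pi$, with $S(i\pi-\theta)=S(\theta)$ and, for real $\theta$, $S(-\theta)=S(\theta)^*$.
- $F(s)$ is real analytic in the plane cut along $s\ge4M^2$.
- Both functions are bounded by powers of $s$.

There are no poles, because model (1) has no even bound states below $2M$ [14].

**(III) Analyticity for $\tau=0$.** This assumption is needed only for the sign of $B$. At the critical point, massless particles moving in the same direction do not scatter. A collinear group of them, or jet, is kinematically a single massless particle. We assume that a right jet and a left jet have the same analyticity as two particles:

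- The diagonal amplitude $S(s)$ is analytic for $\mathrm{Im}\,s>0$, with $S(-s^*)=S(s)^*$.
- The form factor of $\varphi$, divided by its conformal limit, is real analytic in the plane cut along $s\ge0$.
- Both functions are bounded by powers of $s$.

Such analyticity underlies the theory of massless flows [15]. Jets were introduced, and the analyticity of their amplitudes argued, in [16]. We apply it to the jets created by $\sigma$, which contain an unbounded number of soft particles.

We also use a standard theorem on Hardy classes. A power-bounded analytic function in a half-plane equals the Poisson integral of its boundary values, provided that this integral converges absolutely. If the boundary values are themselves integrable, their integral vanishes. In particular, the unitarity bound $|S|\le1$ extends to the whole domain of analyticity.

## 3. POSITIVITY OF THE CORRECTION AMPLITUDES

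### 3.1. Coupling $a$

Causality is known to constrain the sign of $a$ [17], but we need to exclude $a=0$. We use the positivity of scalar products among an in-state, an out-state, and the state created by a local operator. This idea is taken from Karateev, Kuhn, and Penedones [13].

Normalize the states by $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. Write the spectral representation of the connected correlator of $O$ as¹

$$C(r)=\frac1{2\pi^2}\int_0^\infty d\theta\,R(\theta)K_0(r\sqrt s),\qquad I\equiv\int_0^\infty C(r)\,dr=\frac1{4\pi}\int_0^\infty\frac{R\,d\theta}{\sqrt s}.\tag{7}$$

The two-particle contribution to $R$ is then $|F|^2$.

At fixed total momentum, let $\Psi$ be the component of $O|0\rangle$, and let $e_{\rm in}$, $e_{\rm out}$ be the normalized two-particle states. Their scalar products are

$$\|\Psi\|^2=R,\quad\langle\Psi|e_{\rm in}\rangle=F,\quad\langle\Psi|e_{\rm out}\rangle=F^*,\quad\langle e_{\rm out}|e_{\rm in}\rangle=S.$$

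The Cauchy–Schwarz inequality for $\Psi$ and $e_{\rm in}+e_{\rm out}$ gives

$$(\mathrm{Re}\,F)^2\le R\,w,\qquad w=\tfrac12(1+\mathrm{Re}\,S),\qquad0\le w\le1.\tag{8}$$

This holds at all energies, including those where particles are produced.

The operator $O$ is conjugate to $\tau$, so first-order perturbation theory gives $F(0)=\langle\theta|O|\theta\rangle_c=M\,dM/d\tau$. We apply the Poisson formula in the variable $\sqrt{s-4M^2}$ at the point $2iM$. It converges by Eq. (7), since $|F|^2\le R$, and yields

$$\frac{dM}{d\tau}=\frac2\pi\int_0^\infty\frac{\mathrm{Re}\,F\;d\theta}{\sqrt s}.\tag{9}$$

Equations (7)–(9) and the Cauchy–Schwarz inequality imply

$$\left(\frac{dM}{d\tau}\right)^2\le\frac{16}{\pi}\,I\int_0^\infty\frac{w\,d\theta}{\sqrt s}.\tag{10}$$

The last integral is controlled by a single value of the amplitude. The Poisson formula at the center of the strip reads

$$a_M\equiv\frac{1+S(i\pi/2)}{M^2}=\frac4{\pi M^2}\int_0^\infty\frac{w\,d\theta}{\cosh\theta}\ \ge\ \frac8\pi\int_0^\infty\frac{w\,d\theta}{s},\tag{11}$$

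where we used $s\ge2M^2\cosh\theta$. Split the integral in Eq. (10) at $\sqrt s=\Lambda\ge2M$. Using Eq. (11) below $\Lambda$ and $w\le1$ above it, we have

$$\int_0^\infty\frac{w\,d\theta}{\sqrt s}\le\frac{\pi\Lambda a_M}{8}+\frac1M\arcsin\frac{2M}\Lambda\le\pi\left(\frac{\Lambda a_M}8+\frac1\Lambda\right).\tag{12}$$

The choice $\Lambda^2=8/a_M$ is admissible, because $a_M\le2/M^2$. It makes the right-hand side equal to $\pi\sqrt{a_M/2}$ (if $a_M=0$, let $\Lambda\to\infty$). Hence, for every $\tau>0$,²

$$a_M\ge\frac{(dM/d\tau)^4}{128\,I^2}.\tag{13}$$

Now let $\tau\to0$. By Eq. (6), $a_M\to a$. Since $M_0\propto t$, the derivative $dM/d\tau$ has a nonzero limit $M'$.

The integral $I$ has a finite limit $I_c$. Indeed, at small $r$ the theory is asymptotically free and $C\simeq\ln^2r/8\pi^2$, uniformly in small $\tau$. At large $r$ the operator $O$ reduces to $\varepsilon$, so that $C\le{\rm const}/r^2$ by (I). We conclude that

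$$a\ \ge\ \frac{M'^{\,4}}{128\,I_c^2}\ >\ 0.\tag{14}$$

For the pure Ising field theory, $I_c$ diverges at small $r$ and $a=0$ is allowed. It is the mild short-distance behavior of model (1) that forces the irrelevant operator to appear.

---

¹ Discrete contributions to the spectral densities, if present, only strengthen the inequalities here and in Section 3.2.

² As a check of the normalization, the free theory has $F=1/2$ and $I=1/(32M)$. Then Eq. (9) is an identity, and Eq. (13) reads $2/M^2\ge1/(2M^2)$.

### 3.2. Background $B$

At $\tau=0$ the pair correlator has the unsubtracted representation

$$G(k)=\int_0^\infty\frac{\rho(s)\,ds}{s+k^2},\qquad\int_0^\infty\rho(s)\,ds=1,\tag{15}$$

where the normalization follows from the canonical commutation relations. Put $\alpha=7/8$ and write $\rho(s)=\rho_0s^{-\alpha}\|\Psi(s)\|^2$. Now $\Psi(s)$ is the component of $\varphi|0\rangle$ at fixed momentum, rescaled so that $\|\Psi\|\to1$ as $s\to0$.

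According to Eq. (4), $G(k)={\rm const}\cdot k^{-2\alpha}+B+o(1)$ as $k\to0$. The density $\rho_0s^{-\alpha}$ produces exactly the first term. Therefore

$$B=\rho_0\int_0^\infty\frac{ds}{s^{1+\alpha}}\left(\|\Psi\|^2-1\right).\tag{16}$$

The integrand has no definite sign, and we shall rearrange it.

In the conformal theory, the state $\sigma|0\rangle$ at fixed momentum is a product of a right-moving and a left-moving state, that is, of two jets. Let $e_{\rm in}$ and $e_{\rm out}$ be the normalized in- and out-states of these jets in model (1). By CPT invariance,

$$\langle\Psi|e_{\rm in}\rangle=\Phi(s+i0),\quad\langle\Psi|e_{\rm out}\rangle=\Phi(s+i0)^*,\quad\langle e_{\rm out}|e_{\rm in}\rangle=S(s),$$

where $\Phi$ and $S$ are the functions described in (III). By (I), the quantities $\|\Psi\|^2$, $\Phi$, and $S$ are all $1+O(s\ln s)$ at small $s$. Thus Eq. (16) and the integrals below converge at zero.

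Introduce the trial vector

$$X=\frac{e^{i\pi\alpha}e_{\rm in}-e^{-i\pi\alpha}e_{\rm out}}{2i\sin\pi\alpha}.$$

It satisfies

$$\langle\Psi|X\rangle-1=\frac{\mathrm{Im}\,[e^{i\pi\alpha}(\Phi-1)]}{\sin\pi\alpha},\qquad\|X\|^2-1=\frac{\mathrm{Re}\,[e^{2i\pi\alpha}(1-S)]}{2\sin^2\pi\alpha}.\tag{17}$$

We substitute into Eq. (16) the identity

$$\|\Psi\|^2-1=\|\Psi-X\|^2+2\left(\langle\Psi|X\rangle-1\right)-\left(\|X\|^2-1\right).\tag{18}$$

The second term integrates to zero. To see this, consider $p^{-1-2\alpha}[\Phi(p^2)-1]$, which is analytic for $\mathrm{Im}\,p>0$. It is integrable along the real axis, since $|\Phi|\le\|\Psi\|$ and $\int s^{-\alpha}\|\Psi\|^2ds<\infty$. Its integral therefore vanishes. Combining the two semiaxes, we obtain

$$\mathrm{Im}\left[e^{i\pi\alpha}\int_0^\infty\frac{ds}{s^{1+\alpha}}\big(\Phi(s+i0)-1\big)\right]=0.\tag{19}$$

In the third term, the bound $|S|\le1$ allows us to rotate the contour to $s=iy$:

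$$\int_0^\infty\frac{1-S(s)}{s^{1+\alpha}}\,ds=e^{-i\pi\alpha/2}\int_0^\infty\frac{1-S(iy)}{y^{1+\alpha}}\,dy.\tag{20}$$

By crossing, $S(iy)$ is real. The phases in Eqs. (17) and (20) combine into $\cos(3\pi\alpha/2)=-\sin(3\pi/16)$. We arrive at the sum rule

$$\frac B{\rho_0}=\int_0^\infty\frac{\|\Psi-X\|^2}{s^{15/8}}\,ds+\frac{\sin(3\pi/16)}{2\sin^2(\pi/8)}\int_0^\infty\frac{1-S(iy)}{y^{15/8}}\,dy.\tag{21}$$

Both integrands are nonnegative. If $B$ were zero, we would have $S\equiv1$ and $\Psi=X$, so that $\|\Psi\|\equiv1$ by Eq. (17). But the density $\rho_0s^{-7/8}$ is not integrable at infinity, contrary to Eq. (15). Thus $B>0$.³

---

³ The square-lattice Ising model has $B<0$ [6]. There is no contradiction, since Eq. (21) requires Lorentz invariance at all scales.

## 4. BEHAVIOR OF THE RENORMALIZATION GROUP FUNCTIONS NEAR $g^*$

### 4.1. Logarithmic corrections

Let $L=\ln(\sqrt{g_0}/m)$. To first order in $a$, a logarithm can arise only in a term $a\,t^jh^n$ multiplying a scalar operator of dimension $4-j-15n/8$. Apart from a constant and total derivatives, the Ising spectrum admits three such terms:

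$$a\,t^3\varepsilon,\qquad a\,t^2h\sigma,\qquad a\,h\nabla^2\sigma.$$

The first two renormalize $t$ and $c$, and are fixed by Eq. (5) in a uniform field. At $h=0$ we have $f_0=-M_0^2L/4\pi$ [11], up to a regular part that is absorbed in the coefficients of Eq. (4). Thus $M$ acquires the factor $1+af_0$. Differentiating $f$ with respect to $h$ shows that $\chi$ and $\chi_4$ acquire the factor $1+2af_0+O(m^2)$.

The third term can be calculated at the critical point; this mixing is known from [18]. The only rotationally invariant term of order $|z|^{-2}$ in the product $T\bar T(z)\,\sigma(0)$ is $\partial\bar\partial\sigma/|z|^2=\nabla^2\sigma/4|z|^2$. Multiplying by $a/\pi^2$ and integrating over $g_0^{-1/2}<|z|<m^{-1}$, we find⁴

$$\sigma\to\sigma+\frac{aL}{2\pi}\nabla^2\sigma.\tag{22}$$

This multiplies $G(k)$ by $1-aLk^2/\pi$ and leaves $\chi$ and $\chi_4$ unchanged. Finally, $B$ is added to $G(k)$.

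Let $\chi^{(0)}$, $\chi_4^{(0)}$, and $m_0$ be the scaling values, calculated with $t$ and $c$ alone. Define

$$\delta_1=b\,m^{7/4},\qquad\delta_2=\frac a\pi m^2L,\qquad\delta_3=-\frac q4\,\delta_2.\tag{23}$$

Here $\delta_1$ is the leading term of $B/\chi^{(0)}$, so that $b$ is a positive multiple of $B$. Likewise $\delta_3$ is the leading term of $af_0$, and $q=\lim M^2/m^2=0.9992$ [4]. With relative errors $O(m^2)$,

$$\chi=\chi^{(0)}(1+\delta_1+2\delta_3),\quad m^2=m_0^2(1+\delta_1-\delta_2+2\delta_3),\quad\chi_4=\chi_4^{(0)}(1+2\delta_3).\tag{24}$$

The scaling values give $g=g^*$ for any $t$ and $c$, and $\delta_3$ cancels in Eq. (2). Consequently,

$$\Delta\equiv1-\frac g{g^*}=b\,m^{7/4}+\frac a\pi m^2L+{\rm const}\cdot m^2+o(m^2).\tag{25}$$

No other coupling contributes to the logarithm, so it cannot be canceled.

---

⁴ The coefficient can be checked independently. At $\tau=0$, Eq. (22) gives $\Phi=1-(a/4\pi)\,s\ln(-s)+\dots$, whose phase on the cut is $as/4$. This is half the scattering phase $as/2$ that follows from Eq. (6), as Watson's theorem requires.

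### 4.2. Function $\beta(g)$

By definition, $\beta=-g^*\,d\Delta/d\ln m$. Suppose first that $B\ne0$. Then Eq. (25) gives

$$\frac{d\Delta}{d\ln m}=\frac74\Delta+\frac{\delta_2}4+O(m^2),\qquad m=\left(\frac\Delta b\right)^{4/7}\left[1+O(m^{1/4}L)\right].$$

Eliminating $m$, we obtain

$$\beta(g)=\frac74(g-g^*)\left[1+\frac{4a\,{\rm sgn}\,b}{49\pi|b|^{8/7}}\,|\Delta|^{1/7}\ln\frac1{|\Delta|}+O\big(|\Delta|^{1/7}\big)\right].\tag{26}$$

If $B=0$, then $d\Delta/d\ln m=2\Delta-am^2/\pi+o(m^2)$ and $\ln(1/\Delta)\simeq2L$, so that

$$\beta(g)=2(g-g^*)\left[1-\frac{1+o(1)}{\ln(1/\Delta)}\right].\tag{27}$$

For a function twice differentiable at $g^*$, the square bracket would be $1+O(\Delta)$. Since $a>0$, this fails in both cases. *Hence, under (I) and (II), the function $\beta(g)$ is not analytic, and not even twice differentiable, at $g^*$.*

Assumption (III) gives $b>0$ and selects Eq. (26). *Then $g$ approaches $g^*$ from below, $\omega=7/4$, and the logarithmic term in the bracket has a strictly positive coefficient.*

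### 4.3. Functions $\eta(g)$, $\eta^{(2)}(g)$, $\nu^{-1}(g)$, and $\gamma^{-1}(g)$

Up to factors regular in $\tau$, we have $m_0\propto\tau$ and $\chi^{(0)}\propto\tau^{-7/4}$. Equation (24) then gives

$$\frac{d\chi^{-1}}{d\tau}\propto m_0^{3/4}\left(1-2\delta_1-\tfrac{30}7\delta_3\right),\qquad\ln m_0=\ln m-\tfrac12\delta_1+\tfrac12\delta_2-\delta_3.$$

Omitting constants, terms linear in $m$, and $O(m^2)$, we find

$$\ln Z=\tfrac14\ln m+\tfrac{15}8\delta_1-\tfrac78\delta_2+\tfrac{15}4\delta_3,$$

$$\ln\frac{d\chi^{-1}}{d\tau}=\tfrac34\ln m-\tfrac{19}8\delta_1+\tfrac38\delta_2-\tfrac{141}{28}\delta_3.$$

Substitution into Eq. (3) gives, with errors $O(m^2)$,

$$\begin{aligned}
\eta&=\tfrac14+c_1m+\tfrac{105}{32}\delta_1-\left(\tfrac74+\tfrac{15}8q\right)\delta_2,\\
\eta^{(2)}&=-\tfrac34+c_2m+\tfrac{133}{32}\delta_1-\left(\tfrac34+\tfrac{141}{56}q\right)\delta_2,\\
\nu^{-1}&=1+c_3m+\tfrac78\delta_1+\left(1-\tfrac9{14}q\right)\delta_2,\\
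\gamma^{-1}&=\tfrac47+c_4m+\tfrac{11}7\delta_1-\tfrac{48}{49}q\,\delta_2.
\end{aligned}\tag{28}$$

The constants $c_i$ come from the regular dependence of $t$ and $c$ on $\tau$.

A function analytic at $g^*$ is linear in $\Delta=\delta_1+\delta_2+O(m^2)$ to this accuracy. For $a\ne0$ and $b\ne0$, it must therefore contain $\delta_1$ and $\delta_2$ with equal coefficients. None of the functions (28) does. *Thus, under (I)–(III), all four functions are singular at $g^*$.* If $c_i\neq0$, the leading singularity is a cusp $\Delta^{4/7}$ of the kind discussed in [6, 7]. If $c_i=0$, it is $\Delta^{8/7}\ln\Delta$.

## 5. CONSEQUENCES FOR SUMMATION AND STATUS OF THE RESULTS

The summation methods represent $\beta(g)$ by the Borel integral

$$\int_0^\infty dx\,e^{-x}x^{b_0-1}\mathcal B(gx),\qquad\mathcal B(z)=\sum_NU_Nu^N,\qquad u=\frac{a_Lz}{1+a_Lz},\tag{29}$$

where $a_L=0.23866$ is the parameter of the Lipatov asymptotics [3]. This is a Laplace integral in $1/g$. If it converges at some $g_1$, it is analytic for $0<g<g_1$. Hence, *if it reproduces $\beta(g)$ up to the fixed point, it diverges for every $g>g^*$.* In particular, $\mathcal B(z)$ cannot be bounded by a power of $z$.

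This also restricts the coefficients $U_N$. Suppose that $|U_N|\le{\rm const}\cdot e^{\kappa\sqrt N}$. Since $\ln(1/u)\simeq1/(a_Lz)$ at large $z$, maximizing over $N$ gives $\ln|\mathcal B(z)|\le(1+o(1))\kappa^2a_Lz/4$. The integral then converges for $g<4/(\kappa^2a_L)$. Therefore, if Eq. (29) reproduces $\beta(g)$,

$$\limsup_{N\to\infty}\frac{\ln|U_N|}{\sqrt N}\ \ge\ \frac2{\sqrt{a_Lg^*}}\approx3.09.\tag{30}$$

We can now return to the arguments for regularity given in [3].

(i) The regularity of Wilson's transformation is respected: all coefficients in Eq. (4) are regular. The quantities (2), however, refer to the infinite system. The singularity appears when $m$ is eliminated in favor of $g$.

(ii) A power-law continuation of $U_N$ makes the sum analytic at $g^*$ by construction. It may be a useful approximation, but Eq. (30) shows that it cannot be exact. Fitting the values of the exponents does not test regularity.

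(iii) Renormalizability makes the irrelevant couplings functions of $g_0$ and $\tau$, but does not make them zero. This is the content of Eq. (14).

(iv) The remaining arguments concern dimensional regularization and the $1/n$ expansion. Neither is used here, and we make no statement about other schemes, other numbers of components, or three dimensions.

Our derivation is at the level of rigor usual in the theory of critical phenomena. We have not proved (I) and (II) within constructive field theory, and (III) is a less established extension of (II). The singularity of $\beta(g)$ and the conclusions about the Borel integral do not depend on (III). We have not calculated $a$, $b$, or $c_i$, so we do not claim a numerical explanation of the estimate $\eta\approx0.145$.

The singular contributions do not invalidate the renormalization group approach. By Eq. (28), the functions have the exact exponents as their limits at the fixed point. A summation procedure intended to reach these limits should allow for the endpoint behavior (26) and (28).
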